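\documentclass[a4paper,USenglish]{lipics-v2021}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\player}{\mathcal{P}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\DTW}{\mathsf{DTW}}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\GDTW}{\mathsf{GDTW}}
\newcommand{\GTW}{\mathsf{GTW}}

\title{Watching the Window Without Touching It: A Short Proof for Timed Window Parity Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Timed Window Parity Games}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Timed and hybrid models}
\keywords{Timed automata, timed games, window objectives, observers}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Main, Randour and Sproston proved that, for conjunctions of \emph{timed window parity objectives}, verification of timed automata is \textsf{PSPACE}-complete and realizability in timed games is \textsf{EXPTIME}-complete. Their reduction interrupts the game whenever a window expires, and most of their proof consists in translating plays and strategies across these interruptions.

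We give a short proof of the same theorem, for both the direct and the prefix-independent objectives and for any number of dimensions. We track windows with an \emph{observer} that disables no move and acts only when the location changes. The observed game has the same plays, the same strategies and the same assignment of blame as the original one, so no translation is needed.
\end{abstract}

\section{Introduction}

\subparagraph{Timed automata and games.}
A \emph{timed automaton}~\cite{AD94} is a finite graph whose edges test and reset real-valued clocks. In a \emph{timed game}, a system and its environment repeatedly propose a delay and an action, and the shorter delay prevails. We use the semantics of de Alfaro et al.~\cite{AFHMS03}. If time diverges, the system must meet its objective. If time converges, the system must be to blame for only finitely many steps.

\subparagraph{Real-time windows.}
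Window objectives~\cite{CDRR15,BHR16} add deadlines to long-run specifications. Given priorities on locations and a bound $\lambda$, the \emph{direct timed window parity objective} asks that every position start a segment, of duration below $\lambda$, whose least priority is even. The \emph{non-direct} objective tolerates finitely many exceptions. Main, Randour and Sproston~\cite{MRS21} introduced these objectives and determined their complexity.

\subparagraph{Contributions.}
We reprove their main result (Theorem~\ref{thm:main}): for conjunctions of objectives of either kind, verification is \textsf{PSPACE}-complete and realizability is \textsf{EXPTIME}-complete.

Our starting point is that \emph{a missed deadline need not be noticed when it occurs}. It is enough to notice it at the next change of location. If there is no such change, the final location tells us whether the objective holds (Lemma~\ref{lem:windows}). An observer working in this way never has to stop time. Moreover, its updates depend only on the states visited, and not on the moves that led to them. It therefore leaves the game intact, including ties and blame (Lemma~\ref{lem:plays}). A parity automaton with three priorities then reads off the verdict for all dimensions at once (Theorem~\ref{thm:reduction}).

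\subparagraph{Comparison.}
The closest work is~\cite{MRS21}, which contains the only earlier proof that we know of. From it we take the summary of a window by one priority and one clock, and the idea of verifying one dimension at a time. Claim~(a) in the proof of Lemma~\ref{lem:windows} is a form of the inductive property of windows~\cite{CDRR15,BHR16,MRS21}. We assume no result of these papers. As in~\cite{MRS21}, the upper bounds end with a call to the classical algorithms of~\cite{AD94,AFHMS03}.

The difference lies in the reduction. The construction of~\cite{MRS21} strengthens invariants and adds actions, so as to force a visit to a special location at each missed deadline. One step of the original game may then become arbitrarily many steps, and plays are not in bijection. Correctness requires an expansion mapping, a projection mapping, a classification of time-convergent plays, the sufficiency of move-independent strategies, and two strategy translations, each with its own case analysis of blame. None of these is needed here. In exchange, our target objective is given by a parity automaton with three priorities, whereas theirs is a safety or co-B\"uchi objective. This does not affect the complexity classes.

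\subparagraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:windows} fix the definitions. Section~\ref{sec:reduction} builds the observer and proves the two lemmas. Section~\ref{sec:multi} combines the dimensions, and Section~\ref{sec:complexity} derives the upper and lower bounds.

\subparagraph{Related work.}
Products with observers are a standard tool, used for instance for timed control with external specifications~\cite{DM02} and for untimed window games~\cite{HPR18}. That purely observing variables preserve plays and strategies also underlies the encoding of time-divergence in~\cite{AFHMS03}; the argument is spelled out in~\cite{CP11}. Our task is to realize such an observer as an ordinary timed automaton, in which delay moves cannot update anything. For hardness we use countdown games~\cite{JSL08}, as has been done for other timed games, e.g., in~\cite{JT09}. The variant in which the window size is existentially quantified is studied in~\cite{MRS22}.

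\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Timed automata.}
We use the model of~\cite{MRS21}. A \emph{clock constraint} is a conjunction of comparisons $x\sim c$, where $x$ is a clock, $c\in\IN$ and ${\sim}\in\{<,\leq,\geq,>\}$. A \emph{timed automaton} (TA) $\A=(L,\ell_\init,C,\Sigma,I,E)$ has finite sets of locations $L$, clocks $C$, actions $\Sigma$ and edges $E$, an initial location $\ell_\init$, and a clock constraint $I(\ell)$, the \emph{invariant}, for each $\ell\in L$. An edge $(\ell,g,a,D,\ell')$ goes from $\ell$ to $\ell'$, has a clock constraint $g$ as its \emph{guard}, carries an action $a$, and resets the clocks in $D$. A distinguished clock $\gamma\in C$ is never reset. TAs are deterministic: distinct edges with the same source and action have disjoint guards.

A \emph{state} is a pair $(\ell,\nu)\in L\times\mathbb{R}_{\geq0}^C$. The initial state is $(\ell_\init,\mathbf{0})$, and it satisfies its invariant. A \emph{move} is a pair $(\delta,a)\in\mathbb{R}_{\geq0}\times(\Sigma\cup\{\bot\})$. Whenever $\nu+\delta\models I(\ell)$, we have the transitions
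\begin{itemize}
\item $(\ell,\nu)\xrightarrow{\delta,\bot}(\ell,\nu+\delta)$, by a \emph{delay move};
\item $(\ell,\nu)\xrightarrow{\delta,a}(\ell',\nu')$ for each edge $(\ell,g,a,D,\ell')$ such that $\nu+\delta\models g$ and $\nu'\models I(\ell')$, where $\nu'$ is $\nu+\delta$ with the clocks of $D$ set to $0$.
\end{itemize}
A move is \emph{enabled} in a state if it labels a transition from that state. A \emph{path} is a sequence of consecutive transitions. All paths and plays in this paper start in the initial state. An infinite one is \emph{time-divergent} if $\gamma$ is unbounded along it, and \emph{time-convergent} otherwise.

\subparagraph*{Timed games.}
A \emph{timed game} (TG) $\G=(\A,\Sigma_1,\Sigma_2)$ partitions the actions of $\A$ between players $\player_1$ and $\player_2$. In a \emph{step} from a state $s$, each $\player_i$ chooses an enabled move $m^{(i)}$ with action in $\Sigma_i\cup\{\bot\}$. The move with the smaller delay determines the next state $s'$; if the delays are equal, either move may do so. Player $\player_1$ is \emph{to blame} for the step if its delay is at most that of $\player_2$ and $s\xrightarrow{m^{(1)}}s'$. A \emph{play} is a sequence of consecutive steps, and records the states and the pairs of moves. A \emph{strategy} of $\player_1$ maps each finite play to a move available to $\player_1$ in its last state. Its \emph{outcomes} are the infinite plays in which $\player_1$ follows it.

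\subparagraph*{Objectives and winning conditions.}
An \emph{objective} $\Psi$ is a set of infinite sequences of states. A path or play satisfies $\Psi$ if its sequence of states is in $\Psi$. A strategy is \emph{winning} for $\Psi$ if all its time-divergent outcomes satisfy $\Psi$ and, in each of its time-convergent outcomes, $\player_1$ is to blame for finitely many steps.

A \emph{deterministic parity automaton} (DPA) over $L$ is a complete deterministic finite automaton with alphabet $L$ whose states carry integer priorities. It accepts an infinite word if the least priority that occurs infinitely often in its run is even. It defines the objective of having an accepted sequence of locations.

\subparagraph*{Decision problems.}
The \emph{verification problem} asks whether every time-divergent path of a TA satisfies the objective. The \emph{realizability problem} asks whether $\player_1$ has a winning strategy in a TG. Integers are written in binary. Let $c_x$ be the largest constant compared with clock $x$ in $\A$ (or $0$ if there is none), and let
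\[R(\A)=|C|!\cdot 2^{|C|}\cdot\prod_{x\in C}(2c_x+2)\]
be the usual bound on the number of clock regions. We use two classical algorithms.

\begin{theorem}[\cite{AD94,AFHMS03}]\label{thm:classical}
Let $\A$ be a TA, and let $H$ be a DPA over its locations with priorities in $\{1,2,3\}$. For the objective defined by $H$:
\begin{enumerate}
\item verification is decidable in space polynomial in the sizes of $\A$ and $H$;
\item realizability in a TG on $\A$ is decidable in time polynomial in $R(\A)$ and the sizes of $\A$ and~$H$.
\end{enumerate}
\end{theorem}

Item~1 is the emptiness test for timed B\"uchi automata~\cite{AD94}. One writes the delay moves of $\A$ as self-loops and takes the product with a nondeterministic B\"uchi automaton, of size linear in $H$, for the words that $H$ rejects. Item~2 is the algorithm of~\cite{AFHMS03} with a fixed number of priorities; see also~\cite{CHP11}.

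\section{Window objectives}\label{sec:windows}

\subparagraph{Good positions.}
Fix a priority function $p\colon L\to\{0,\ldots,d-1\}$, with $d\leq|L|$, and an integer $\lambda\geq1$. Consider a path or play with states $(\ell_0,\nu_0)(\ell_1,\nu_1)\ldots$, and let $t_n=\nu_n(\gamma)$. A position $n$ is \emph{good} if it has a \emph{witness}, that is, a position $j\geq n$ such that
\[t_j-t_n<\lambda\qquad\text{and}\qquad\min_{n\leq h\leq j}p(\ell_h)\text{ is even.}\]
Otherwise $n$ is \emph{bad}.

\subparagraph{Timed window objectives.}
The \emph{direct timed window objective} $\DTW(p,\lambda)$ requires all positions to be good. The \emph{timed window objective} $\TW(p,\lambda)$ requires all but finitely many positions to be good. The formulation in~\cite{MRS21} also considers windows opened $\delta$ time units after position $n$, for $0\leq\delta\leq t_{n+1}-t_n$. This only relaxes the first condition to $t_j-t_n-\delta<\lambda$, so the case $\delta=0$ implies all others and the objectives are the same.

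\subparagraph{Generalized objectives.}
For priority functions $p=(p_1,\ldots,p_k)$ and bounds $\lambda=(\lambda_1,\ldots,\lambda_k)$, the \emph{generalized} objectives are
\[\GDTW(p,\lambda)=\bigcap_{i=1}^k\DTW(p_i,\lambda_i)\qquad\text{and}\qquad\GTW(p,\lambda)=\bigcap_{i=1}^k\TW(p_i,\lambda_i).\]
The number $k$ of dimensions is part of the input.

\section{Reduction}\label{sec:reduction}

Fix a TG $\G=(\A,\Sigma_1,\Sigma_2)$ and $k$-dimensional $p$ and $\lambda$. For verification, the partition of the actions is irrelevant. We first attach an observer to $\A$. We then show that it does not affect the game, and that it detects bad positions.

\subsection{Encoding an observer in the automaton}

In each dimension $i$, the observer follows one window. It stores the least priority $q_i$ of this window, and measures its age with a new clock $z_i$. It does nothing on delay moves and self-loops. When an edge leads to a \emph{different} location $\ell'$, it applies one of the following rules in each dimension, according to the value of $z_i$ at the time the edge is taken.
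\begin{center}
\begin{tabular}{lll}
Rule & Condition & Effect\\\hline
\emph{extend} & $q_i$ odd and $z_i<\lambda_i$ & $q_i:=\min\{q_i,p_i(\ell')\}$\\
\emph{alarm} & $q_i$ odd and $z_i\geq\lambda_i$ & $q_i:=p_i(\ell')$ and $z_i:=0$\\
\emph{renew} & $q_i$ even & $q_i:=p_i(\ell')$ and $z_i:=0$
\end{tabular}
\end{center}
We call the last two rules \emph{restarts}. A bit $b$ records whether the latest change of location raised an alarm in some dimension.

\begin{definition}\label{def:observer}
The TA $\A^+$ has actions $\Sigma$, clocks $C\uplus\{z_1,\ldots,z_k\}$ and locations
\[L^+=L\times\{0,\ldots,d-1\}^k\times\{0,1\}.\]
Its initial location is $\ell^+_\init=(\ell_\init,p(\ell_\init),0)$, and the invariant of $(\ell,q,b)$ is $I(\ell)$. Each edge $(\ell,g,a,D,\ell')$ of $\A$ yields the following edges with action $a$ from each location $(\ell,q,b)$.
\begin{itemize}
\item If $\ell'=\ell$, there is a self-loop with guard $g$ that resets $D$.
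\item If $\ell'\neq\ell$, there is one edge for each $X\subseteq\{1,\ldots,k\}$, with guard
\[g\land\bigwedge_{i\in X}(z_i<\lambda_i)\land\bigwedge_{i\notin X}(z_i\geq\lambda_i).\]
Together, $X$ and $q$ select one rule in each dimension. The edge resets $D$ and the clocks $z_i$ of the dimensions that restart. It leads to $(\ell',q',b')$, where $q'$ is given by the selected rules, and $b'=1$ if and only if one of them is an alarm.
\end{itemize}
We let $\G^+=(\A^+,\Sigma_1,\Sigma_2)$.
\end{definition}

Every valuation satisfies the added constraints for exactly one set $X$. In particular, $\A^+$ is deterministic.

\subsection{Preserving plays and strategies}

We write a state of $\A^+$ as $(s,o)$, where $s$ is a state of $\A$ and $o$ consists of $q$, $b$ and the values of $z_1,\ldots,z_k$.

\begin{lemma}\label{lem:plays}
Erasing $o$ is a bijection from the paths of $\A^+$ to those of $\A$, and from the (finite or infinite) plays of $\G^+$ to those of $\G$. It preserves prefixes, enabled moves, time-divergence, and the steps for which $\player_1$ is to blame.
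\end{lemma}
\begin{proof}
The invariants are unchanged and the added constraints partition the valuations. Hence $(s,o)$ and $s$ enable the same moves, and each move has the same effect on $s$ in both automata. When a move leads from $s$ to $s'$, the new value of $o$ depends only on $o$, on the locations of $s$ and $s'$, and on the delay. The delay is the increase of $\gamma$ from $s$ to $s'$. There is thus a function $F$ such that, for every move $m$,
\begin{equation}\label{eq:passive}
(s,o)\xrightarrow{m}(s',o')\quad\text{if and only if}\quad s\xrightarrow{m}s'\text{ and }o'=F(o,s,s').
\end{equation}
So every transition or step from $s$ to $s'$ has exactly one counterpart from $(s,o)$ with the same moves, and every transition or step from $(s,o)$ arises in this way. The bijections follow by induction from the initial states. They preserve prefixes and the values of $\gamma$. Finally, in corresponding steps the proposed delays are the same, and by~\eqref{eq:passive} the move of $\player_1$ leads to $(s',F(o,s,s'))$ exactly when it leads to $s'$. Hence blame is preserved.
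\end{proof}

From now on we identify corresponding paths and plays. Strategies are functions from finite plays to enabled moves, so $\G$ and $\G^+$ have \emph{the same strategies, with the same outcomes}.

\begin{remark}
It matters that the observer ignores self-loops. Suppose that a delay move of $\player_1$ ties with a self-loop of $\player_2$ that resets no clock. Both moves lead to the same state, so $\player_1$ is to blame. An observer reacting to the self-loop could split this step into two, and $\player_1$ would be to blame for only one of them.
\end{remark}

\subsection{Detecting bad positions}

An infinite path or play \emph{settles} if it changes location finitely often. This means the same in $\A$ and in $\A^+$, because $q$ and $b$ change only when $\ell$ does. If a play settles, the observer never reports on its last window, and we consult the final location instead.

\begin{lemma}\label{lem:windows}
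Let $\pi$ be a time-divergent path or play, and consider the alarms in one dimension~$i$.
\begin{enumerate}
\item Suppose that $\pi$ does not settle. Then it satisfies $\DTW(p_i,\lambda_i)$ if and only if there is no alarm, and $\TW(p_i,\lambda_i)$ if and only if there are finitely many alarms.
\item Suppose that $\pi$ settles in $(\ell,q,b)$. Then it satisfies $\DTW(p_i,\lambda_i)$ if and only if there is no alarm and $q_i$ is even, and $\TW(p_i,\lambda_i)$ if and only if $p_i(\ell)$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $q_i(n)$ and $z_i(n)$ for the values of $q_i$ and $z_i$ at position $n$. Cut $\IN$ into intervals, called \emph{blocks}, which begin at $0$ and at each position reached by a restart in dimension $i$. For $n$ in the block that begins at $r$, the rules give, by induction on $n$,
\[z_i(n)=t_n-t_r\qquad\text{and}\qquad q_i(n)=\min_{r\leq h\leq n}p_i(\ell_h).\]
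Call a block \emph{closed} if $q_i$ is even somewhere in it, and \emph{open} otherwise. Once $q_i$ is even, it keeps its value until the block ends. Hence a finite block is ended by an alarm exactly when it is open.

\smallskip\noindent
(a) \emph{All positions of a closed block are good.} Let $r$ be its first position, and $j$ its first position with $q_i(j)$ even. Either $j=r$, or the step to $j$ lowered $q_i$ by the extend rule. In both cases $q_i(j)=p_i(\ell_j)$ and $t_j-t_r<\lambda_i$. Thus $j$ is a witness for each of $r,\ldots,j$. The next change of location, if any, ends the block. So the positions of the block after $j$ have the even priority $p_i(\ell_j)$, and each is its own witness.

\smallskip\noindent
(b) \emph{The first position $r$ of an open block is bad.} A position $j$ in the block is not a witness for $r$, because $q_i(j)$ is odd. A position $j$ beyond the block is not one either, because the block was ended by an alarm and so $t_j-t_r\geq\lambda_i$.

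\smallskip
By (a) and (b), $\pi$ satisfies $\DTW(p_i,\lambda_i)$ if and only if no block is open.

Suppose that $\pi$ does not settle. In the block that begins at $r$, a change of location at time $t_r+\lambda_i$ or later causes a restart. Since time diverges, every block is finite, and open blocks correspond one-to-one to alarms. Again by (a) and (b), there are finitely many bad positions if and only if there are finitely many open blocks. This proves item~1.

Suppose that $\pi$ settles in $(\ell,q,b)$. There is then a last, infinite block, and it is closed exactly when the final value $q_i$ is even. This gives the first half of item~2. For the second half, the positions after the last change of location are all good if $p_i(\ell)$ is even, and all bad otherwise.
\end{proof}

\section{Multi-dimensional objectives}\label{sec:multi}

Whether a play settles does not depend on the dimension. For this reason, three priorities suffice to check the conditions of Lemma~\ref{lem:windows} in all dimensions together.

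For the objective $\GTW(p,\lambda)$, call a location $(\ell,q,b)$ \emph{pending} if some $p_i(\ell)$ is odd. For $\GDTW(p,\lambda)$, call it pending if some $q_i$ is odd. For $u,u'\in L^+$, let
\[\Omega(u,u')=\begin{cases}
1&\text{if }u'\neq u\text{ and the bit $b$ of $u'$ is }1,\\
3&\text{if }u'=u\text{ and $u$ is pending},\\
2&\text{otherwise.}
\end{cases}\]
The DPA $H$ remembers the previous location in order to compute $\Omega$. Its states are the pairs $(u,e)\in L^+\times\{1,2,3\}$, and the priority of $(u,e)$ is $e$. It starts in $(\ell^+_\init,2)$. On reading $u'$, it goes from $(u,e)$ to $(u',\Omega(u,u'))$. There is one exception: for $\GDTW(p,\lambda)$, the states of priority $1$ are absorbing.

\begin{theorem}\label{thm:reduction}
Let $\Psi$ be $\GTW(p,\lambda)$ or $\GDTW(p,\lambda)$, and let $H$ be the associated DPA. Verification has the same answer for $(\A,\Psi)$ and $(\A^+,H)$, and realizability has the same answer for $(\G,\Psi)$ and $(\G^+,H)$.
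\end{theorem}
\begin{proof}
By Lemma~\ref{lem:plays}, it suffices to show that a time-divergent path or play $\pi$ satisfies $\Psi$ exactly when $H$ accepts its sequence of locations in $\A^+$. The steps on which $\Omega$ equals $1$ are those that raise an alarm in some dimension. In the direct case, if there is an alarm, then $H$ rejects and $\pi$ violates $\Psi$ by Lemma~\ref{lem:windows}. In that case we may therefore assume that there is none.

If $\pi$ does not settle, infinitely many steps have priority $1$ or $2$, so $H$ accepts exactly when each dimension has finitely many alarms. If $\pi$ settles in $u$, the priority is eventually constant, and $H$ accepts exactly when $u$ is not pending. These are the conditions of Lemma~\ref{lem:windows}, taken over all $i$.
\end{proof}

\section{Algorithms and complexity}\label{sec:complexity}

\subsection{Algorithms}

It remains to measure $\A^+$ and $H$ and to apply the classical algorithms.

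\begin{lemma}\label{lem:upper}
For $\GTW(p,\lambda)$ and $\GDTW(p,\lambda)$, realizability is in \textsf{EXPTIME} and verification is in \textsf{PSPACE}.
\end{lemma}
\begin{proof}
The TA $\A^+$ has $2|L|d^k$ locations and at most $2|E|(2d)^k$ edges, and $H$ has $3|L^+|$ states. Both can be built in time polynomial in $(2d)^k$ and the input size. Moreover,
\[R(\A^+)\leq(|C|+k)!\cdot2^{|C|+k}\cdot\prod_{x\in C}(2c_x+2)\cdot\prod_{i=1}^k(2\lambda_i+2).\]
All these quantities are at most singly exponential in the input size. By Theorems~\ref{thm:reduction} and~\ref{thm:classical}(2), realizability is in \textsf{EXPTIME}.

All time-divergent paths satisfy a conjunction if and only if they all satisfy each conjunct. We may thus verify the dimensions one after the other, reusing space. For $k=1$, both $\A^+$ and $H$ are built in polynomial time. By Theorems~\ref{thm:reduction} and~\ref{thm:classical}(1), verification is in \textsf{PSPACE}.
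\end{proof}

\subsection{Lower bounds}

We reduce from two known problems. The first is reachability of a location in a TA, which is \textsf{PSPACE}-complete~\cite{AD94}. Determinism is no restriction for this problem, since each edge can be given its own action.

The second is deciding the winner of a \emph{countdown game}, which is \textsf{EXPTIME}-complete~\cite{JSL08}. Such a game consists of a finite set $V$, a finite set $\Delta\subseteq V\times(\IN\setminus\{0\})\times V$ of weighted edges, and an initial configuration $(v_0,c)\in V\times\IN$, with numbers in binary. In a configuration $(v,n)$, the first player chooses a weight $w\leq n$ of some edge leaving $v$. The second player chooses an edge $(v,w,v')\in\Delta$, and the game continues from $(v',n-w)$. The first player wins if the counter reaches $0$, and loses if it has no choice available before that.

\begin{lemma}\label{lem:lower}
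For $\TW(p,\lambda)$ and $\DTW(p,\lambda)$ in one dimension, verification is \textsf{PSPACE}-hard and realizability is \textsf{EXPTIME}-hard.
\end{lemma}
\begin{proof}
Since $\DTW(p,\lambda)\subseteq\TW(p,\lambda)$, we can treat both objectives together.

\textbf{Verification.} Given a TA and a target location, add a sink with invariant $\mathsf{true}$, entered from the target by an unguarded edge with a new action. Give priority $1$ to the sink and $0$ to all other locations. If the target is unreachable, all infinite paths satisfy $\DTW(p,1)$. Otherwise, some time-divergent path stays in the sink forever and violates $\TW(p,1)$. Hardness follows, as \textsf{PSPACE} is closed under complement.

\textbf{Realizability.} Given a countdown game, we build a TG with clocks $x$ and $\gamma$ in which all invariants are $\mathsf{true}$. Its locations are the vertices $v\in V$, the pairs $[v,w]$ such that an edge of weight $w$ leaves $v$, and a sink $\goal$. It starts in $v_0$. Its edges, each with its own action, are as follows.
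\begin{center}
\begin{tabular}{llll}
Owner & Edge & Guard & Resets\\\hline
$\player_1$ & $v\to[v,w]$ & $x=w\land\gamma\leq c$ & $x$\\
$\player_2$ & $[v,w]\to v'$, for $(v,w,v')\in\Delta$ & $x=0$ & none\\
$\player_1$ & $[v,w]\to\goal$ & $x=1$ & none\\
$\player_1$ & $v\to\goal$ & $x=0\land\gamma=c$ & none
\end{tabular}
\end{center}
Give priority $0$ to $\goal$ and $1$ to all other locations, and let $\lambda=c+2$. A location $v$ is always entered with $x=0$, and entering it at time $t$ represents the configuration $(v,c-t)$.

Suppose that the first player wins the countdown game. In $v$, let $\player_1$ propose the edge for the winning weight, or the edge to $\goal$ if the counter is $0$. In $[v,w]$, let it propose the edge to $\goal$. In both cases it proposes the delay that remains until the guard holds. In $\goal$, let it propose $(1,\bot)$. Time cannot exceed $c+1$ before $\goal$ is entered, so time-divergent outcomes satisfy $\DTW(p,\lambda)$. A step for which $\player_1$ is to blame either lasts one time unit or changes location, and there are at most $2c+1$ changes of location. A time-convergent outcome therefore has finitely many such steps, and the strategy is winning.

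Otherwise, the second player wins the countdown game, which is finite. Given any strategy of $\player_1$, consider the following outcome. In $v$, $\player_2$ proposes a delay move longer than the move of $\player_1$. In $[v,w]$, it takes with delay $0$ the edge prescribed by a winning countdown strategy, and any tie is resolved in its favor. The counter never reaches $0$, so $\goal$ is never entered and $\TW(p,\lambda)$ is violated. In addition, $\player_1$ is to blame for every step from a location in $V$, hence for infinitely many steps. The outcome is thus losing whether or not time diverges.
\end{proof}

\subsection{Wrap-up}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together give the theorem of Main, Randour and Sproston~\cite{MRS21}.

\begin{theorem}\label{thm:main}
For generalized timed window parity objectives, direct or not, verification is \textsf{PSPACE}-complete and realizability is \textsf{EXPTIME}-complete. Both lower bounds hold in one dimension.
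\end{theorem}

The proof also recovers their observation that priorities cause no exponential blow-up. In one dimension, the algorithm of Lemma~\ref{lem:upper} solves the game in time polynomial in the size of $\A$, the region bound $R(\A)$, the number $d$ of priorities and the window size $\lambda$.

\begin{thebibliography}{99}
\bibitem{AD94} R.~Alur and D.~L.~Dill. A theory of timed automata. \emph{Theoretical Computer Science}, 126(2):183--235, 1994.
\bibitem{BHR16} V.~Bruy\`ere, Q.~Hautem, and M.~Randour. Window parity games: an alternative approach toward parity games with time bounds. In \emph{GandALF 2016}, EPTCS 226, pages 135--148.
\bibitem{CDRR15} K.~Chatterjee, L.~Doyen, M.~Randour, and J.-F.~Raskin. Looking at mean-payoff and total-payoff through windows. \emph{Information and Computation}, 242:25--52, 2015.
\bibitem{CHP11} K.~Chatterjee, T.~A.~Henzinger, and V.~S.~Prabhu. Timed parity games: complexity and robustness. \emph{Logical Methods in Computer Science}, 7(4:8), 2011.
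\bibitem{CP11} K.~Chatterjee and V.~S.~Prabhu. Synthesis of memory-efficient real-time controllers for safety objectives. arXiv:1101.5842, 2011.
\bibitem{AFHMS03} L.~de~Alfaro, M.~Faella, T.~A.~Henzinger, R.~Majumdar, and M.~Stoelinga. The element of surprise in timed games. In \emph{CONCUR 2003}, LNCS 2761, pages 144--158.
\bibitem{DM02} D.~D'Souza and P.~Madhusudan. Timed control synthesis for external specifications. In \emph{STACS 2002}, LNCS 2285, pages 571--582.
\bibitem{HPR18} P.~Hunter, G.~A.~P\'erez, and J.-F.~Raskin. Looking at mean payoff through foggy windows. \emph{Acta Informatica}, 55, 2018. arXiv:1504.02947.
\bibitem{JSL08} M.~Jurdzi\'nski, J.~Sproston, and F.~Laroussinie. Model checking probabilistic timed automata with one or two clocks. \emph{Logical Methods in Computer Science}, 4(3:12), 2008.
\bibitem{JT09} M.~Jurdzi\'nski and A.~Trivedi. Average-time games on timed automata. arXiv:0910.2891, 2009.
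\bibitem{MRS21} J.~C.~A.~Main, M.~Randour, and J.~Sproston. Time flies when looking out of the window: timed games with window parity objectives. In \emph{CONCUR 2021}, LIPIcs 203, pages 25:1--25:16. Full version: arXiv:2105.06686.
\bibitem{MRS22} J.~C.~A.~Main, M.~Randour, and J.~Sproston. Timed games with bounded window parity objectives. arXiv:2205.04197, 2022.
\end{thebibliography}

\end{document}
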